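\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{trm}{Theorem}
\newtheorem{prop}[trm]{Proposition}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the fractional Adams-Moser-Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Martinazzi's inequality
$$\sup_{u\in \tilde H^{\frac np,p}(\Omega),\;\|(-\Delta)^{\frac n{2p}}u\|_{L^p(\Omega)}\le 1}
\int_\Omega e^{\alpha_{n,p}|u|^{\frac p{p-1}}}dx\le c_p|\Omega|$$
for arbitrary open sets $\Omega\subset\R^n$ of finite measure, and of the sharpness of
$\alpha_{n,p}$. A discrete form of Kato's inequality takes the place of Green functions,
maximum principles and density theorems. Adams' estimate for the Riesz potential is not
assumed, but proved directly from H\"older's inequality. Sharpness is obtained by averaging
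the dilations of one bump function.
\end{abstract}

\section{Introduction}

On a set $\Omega\subset\R^n$ of finite measure, functions in a critical Sobolev space may be
unbounded, but they are exponentially integrable. For $W^{1,n}_0(\Omega)$ this goes back to
Yudovich, Pohozaev and Trudinger \cite{tru}. Moser \cite{mos} found the best constant in the
exponential, Adams \cite{ada} found it for derivatives of any integer order below $n$, and
Martinazzi \cite{mar} for any real order in $(0,n)$. Our purpose is to give a simpler proof of
this last result.

Throughout, $1<p<\infty$, $q:=\frac p{p-1}$, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, and
$\omega_{n-1}=n|B_1|$ is the measure of the unit sphere. The operator $(-\Delta)^{\frac s2}$
acts on Schwartz functions as the Fourier multiplier $|\xi|^s$, and on $L^p(\R^n)$ by duality.
We write
\begin{align*}
H^{s,p}(\R^n)&:=\{u\in L^p(\R^n):(-\Delta)^{\frac s2}u\in L^p(\R^n)\},\\
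\tilde H^{s,p}(\Omega)&:=\{u\in H^{s,p}(\R^n):u=0\text{ a.e. in }\R^n\setminus\Omega\},
\end{align*}
and for $0<s<n$ we denote the Riesz kernel by
$$F_s(x):=K_{n,s}|x|^{s-n},\qquad K_{n,s}:=\frac{\Gamma((n-s)/2)}{\Gamma(s/2)2^s\pi^{n/2}}.$$

\begin{trm}[Martinazzi {\cite[Theorem 1]{mar}}]\label{main}
Let $n\ge1$ and $\alpha_{n,p}:=\frac n{\omega_{n-1}}K_{n,\frac np}^{-q}$. There is a constant
$c_p$ such that every non-empty open set $\Omega\subset\R^n$ of finite measure satisfies
\begin{equation}\label{MT}
\sup_{u\in \tilde H^{\frac np,p}(\Omega),\;\|(-\Delta)^{\frac n{2p}}u\|_{L^p(\Omega)}\le 1}
\int_\Omega e^{\alpha_{n,p}|u|^q}dx\le c_p|\Omega|.
\end{equation}
With any larger constant in place of $\alpha_{n,p}$, the supremum is infinite.
\end{trm}

Like the original proof, ours passes through the following estimate for the kernel
\begin{equation}\label{defk}
k(x):=\alpha_{n,p}^{1/q}F_{\frac np}(x)=\big(|B_1||x|^n\big)^{-1/q}.
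\end{equation}

\begin{trm}[Adams {\cite[Theorem 2]{ada}}]\label{adams}
Let $0<|\Omega|<\infty$, and let $f\ge0$ vanish outside $\Omega$ and satisfy $\|f\|_p\le1$. Then
$$\int_\Omega e^{(k*f)^q}dx\le c_p|\Omega|.$$
\end{trm}

The obstacle to applying Theorem \ref{adams} is that $(-\Delta)^{\frac n{2p}}u$ need not vanish
outside $\Omega$, while the constraint in \eqref{MT} only sees its restriction to $\Omega$. In
\cite{mar} this is overcome by building a Green function on the possibly rough and unbounded
set $\Omega$. That takes the solution of a nonlocal Dirichlet problem, a maximum principle, a
barrier of Silvestre, and Netrusov's theorem on the density of $C_c^\infty(\Omega)$ in
$\tilde H^{s,p}(\Omega)$. Theorem \ref{adams} and its sharpness are then quoted from
\cite{ada}, and the sharpness is transferred to \eqref{MT} through a disjoint-support estimate.

We replace the whole Green function construction by one observation. If a linear operator $P$
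preserves positivity and $u=0$ outside $\Omega$, then
\begin{equation}\label{kato}
|u|-P|u|\le\chi_\Omega|u-Pu|\quad\text{a.e. in }\R^n.
\end{equation}
In $\Omega$ this holds because $|Pu|\le P|u|$, and outside $\Omega$ the left-hand side is
$-P|u|\le0$. Integrating \eqref{kato} along the fractional heat semigroup bounds $|u|$ by the
Riesz potential of $\chi_\Omega|(-\Delta)^{\frac s2}u|$ (Proposition \ref{point}). No boundary
value problem is solved and $u$ is never approximated by test functions. Inequality
\eqref{kato} is a discrete form of Kato's inequality \cite{kat}. The link between the latter
and positive semigroups is classical, see Simon \cite{sim} and Arendt \cite{are}.

We also prove Theorem \ref{adams}, so that only the general facts listed in the appendix are
quoted. Its usual proof (see \cite{ada,FM1}) combines O'Neil's rearrangement inequality for
convolutions \cite{one} with the one-dimensional Adams-Garsia lemma. We use neither statement,
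but borrow an idea from each: from O'Neil, to split both the kernel and the function at a level,
and from Adams and Garsia, to compare two scales at which the estimate is nearly attained.

For the sharpness we use the smooth Moser functions $\int_0^L\varphi(e^tx)dt$, whose
fractional Laplacian is given by scaling. Superpositions of dilated bumps are a familiar source
of examples for limiting embeddings, see e.g. \cite{tri}. Here they give the exact constant,
and even the stronger form of sharpness that was asked for in \cite{mar} and proved by Hyder
\cite{hyd} through pointwise estimates of singular integrals in several regions.

Among related results, the case of an interval is due to Iula, Maalaoui and Martinazzi
\cite{IMM}. Lam and Lu \cite{LaL} and Fontana and Morpurgo \cite{FM2} proved sharp inequalities
in which an inhomogeneous norm on all of $\R^n$ is constrained. The analogue of Theorem
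\ref{main} for the Gagliardo seminorm is the subject of a recent preprint of Le and Wei
\cite{LW}.

Section \ref{sec:proof} contains the proofs, Section \ref{sec:cons} records two by-products,
and the appendix states the standard facts (A), (B) and (C) that we use.

\section{Kato's inequality and proof of Theorems \ref{main} and \ref{adams}}\label{sec:proof}

The following bound is the one obtained in \cite{mar} from the Green function.

\begin{prop}\label{point}
Let $0<s<n$, $u\in\tilde H^{s,p}(\Omega)$ and $f:=(-\Delta)^{\frac s2}u$. Then
$$|u|\le F_s*(\chi_\Omega|f|)\quad\text{a.e. in }\R^n.$$
\end{prop}

\begin{proof}
Suppose first that $s\le2$. The operators $P_t:=e^{-t(-\Delta)^{s/2}}$ and
$S_T:=\int_0^TP_t\,dt$ are bounded on $L^p$ and preserve positivity, and $u-P_hu=S_hf$; see
(B). Apply $h^{-1}S_T$ to \eqref{kato} with $P=P_h$. The semigroup law gives
$S_T(1-P_h)=S_h(1-P_T)$, so
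$$h^{-1}S_h\big(|u|-P_T|u|\big)\le S_T\big(\chi_\Omega|h^{-1}S_hf|\big).$$
As $h\to0$, the operators $h^{-1}S_h$ converge strongly to the identity of $L^p$. Since the
kernel of $S_T$ is at most $F_s$, we obtain
$$|u|-P_T|u|\le S_T(\chi_\Omega|f|)\le F_s*(\chi_\Omega|f|).$$
Finally, $P_T|u|\to0$ uniformly as $T\to\infty$.

If $s>2$, then $u\in\tilde H^{2,p}(\Omega)$ and $-\Delta u\in\tilde H^{s-2,p}(\Omega)$ by (C).
By induction on $\lceil s/2\rceil$ and (A),
\[|u|\le F_2*|\Delta u|\le F_2*F_{s-2}*(\chi_\Omega|f|)=F_s*(\chi_\Omega|f|).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{adams}]
Here $c,C,C_0,C_1$ denote positive constants depending only on $p$. Replacing $f$ by
$r^{n/p}f(r\,\cdot)$ turns $k*f$ into $(k*f)(r\,\cdot)$, so we may assume $|\Omega|=e^{-1}$. For
$t\ge1$ set
$$U(t):=\inf\big\{\lambda\ge0:|\{x\in\Omega:k*f(x)>\lambda\}|\le e^{-t}\big\}.$$
Under the measure $e^{-t}dt$, the function $U$ has the same distribution as $k*f$ on $\Omega$.
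We must therefore show that $\int_1^\infty e^{U(t)^q-t}dt\le C$.

\medskip\noindent\emph{Step 1: splitting.} Fix $1\le a\le t$ and set $k_t:=\min\{k,e^{t/q}\}$.
Since $|\{k>\lambda\}|=\lambda^{-q}$, we have
\begin{gather}
\int_Ek_t^q\,dx\le\int_0^{e^t}\min\{e^{-a},\lambda^{-1}\}\,d\lambda=t-a+1
\quad\text{if }|E|\le e^{-a},\label{k1}\\
\|k-k_t\|_1=\int_{e^{t/q}}^\infty\lambda^{-q}d\lambda=(p-1)e^{-t/p}.\label{k2}
\end{gather}
Let $A\subset\Omega$ be a set of measure $e^{-a}$ on which $f$ is largest, meaning that
$\{f>\lambda\}\subset A\subset\{f\ge\lambda\}$ for some $\lambda\ge0$. Put
$$f_1:=f\chi_{\Omega\setminus A},\qquad f_2:=f\chi_A,\qquad m:=\|f_2\|_p^p\in[0,1].$$
Then $\|f_1\|_p^p\le1-m$ and $f_1^p\le\lambda^p\le me^a$. Note that $m$ depends on $a$ but not
on $t$. Write
$$k*f=k_a*f_1+(k-k_a)*f_1+k_t*f_2+(k-k_t)*f_2.$$
H\"older's inequality with \eqref{k1} (first with $(1,a)$ in place of $(a,t)$) gives the two
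bounds on the left below, and Young's inequality with \eqref{k2} gives those on the right:
\begin{align*}
k_a*f_1&\le(1-m)^{1/p}a^{1/q},&(k-k_a)*f_1&\le(p-1)m^{1/p},\\
k_t*f_2&\le m^{1/p}(t-a+1)^{1/q},&\|(k-k_t)*f_2\|_p&\le(p-1)m^{1/p}e^{-t/p}.
\end{align*}
By Chebyshev's inequality, $(k-k_t)*f_2\le(p-1)m^{1/p}$ outside a set of measure at most
$e^{-t}$. Adding the four terms,
$$U(t)\le(1-m)^{1/p}a^{1/q}+2p\,m^{1/p}(t-a+1)^{1/q}.$$
H\"older's inequality for sums of two terms now gives, for all $\theta,\kappa>0$ with
$\theta^{1/p}\kappa^{1/q}=2p$,
\begin{equation}\label{two}
U(t)^q\le(1-m+\theta m)^{q-1}\big(a+\kappa(t-a+1)\big).
\end{equation}

\medskip\noindent\emph{Step 2: comparing two scales.} We use \eqref{two} once with $t=a$ and
$\theta=\frac12$, and once with $\kappa=\frac12$:
$$U(a)^q\le(1-cm)a+C,\qquad U(t)^q\le(1+Cm)\,\frac{t+a+1}2.$$
Hence, for $C_0$ large enough, the function $G(t):=t-U(t)^q+C_0$ satisfies
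$$cma\le G(a),\qquad \frac{t-a}2\le G(t)+Cmt.$$
In particular $G\ge0$. Multiply the second inequality by $a/t\le1$ and use the first to
eliminate $m$. This yields
$$\min\{a,t-a\}\le\frac{2a(t-a)}t\le C_1\big(G(a)+G(t)\big)\quad\text{for all }1\le a\le t.$$
So any two points of $\{G\le\lambda\}$ that exceed $2C_1\lambda$ are at distance at most
$2C_1\lambda$. Thus $|\{G\le\lambda\}|\le4C_1\lambda$, and
\[\int_1^\infty e^{U(t)^q-t}dt=e^{C_0}\int_0^\infty|\{G\le\lambda\}|\,e^{-\lambda}d\lambda
\le4C_1e^{C_0}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be as in \eqref{MT}. By Proposition \ref{point} and \eqref{defk},
$$\alpha_{n,p}^{1/q}|u|\le k*\big(\chi_\Omega|(-\Delta)^{\frac n{2p}}u|\big),$$
and Theorem \ref{adams} gives \eqref{MT}. The sharpness of $\alpha_{n,p}$ is the case
$w(t)=e^{\varepsilon t^q}$, $\varepsilon>0$, of the next proposition.
\end{proof}

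\begin{prop}\label{sharp}
Let $\Omega$ be open and non-empty, and let $w:[0,\infty)\to[0,\infty)$ be a Borel function
with $w(t)\to\infty$ as $t\to\infty$. Then
$$\sup_{u\in C_c^\infty(\Omega),\;\|(-\Delta)^{\frac n{2p}}u\|_p\le1}
\int_\Omega w(|u|)e^{\alpha_{n,p}|u|^q}dx=\infty.$$
\end{prop}

\begin{proof}
Set $s=\frac np$. After a translation, $B_{2r}\subset\Omega$ for some $r>0$. Fix a radial
$\varphi\in C_c^\infty(B_{2r})$ with $\varphi=1$ on $B_r$, and for $L>0$ define
$$u_L(x):=\int_0^L\varphi(e^tx)\,dt.$$
Then $u_L\in C_c^\infty(\Omega)$ and $u_L=L$ on $B_{re^{-L}}$. The constants below do not
depend on $L$.

In the variable $\tau=-\log|x|$ we write the radial function $(-\Delta)^{\frac s2}\varphi$ as
$|x|^{-s}g(\tau)$. By (A) we have $|g(\tau)|\le Ce^{-s|\tau|}$, and the identity
$\big(F_s*(-\Delta)^{\frac s2}\varphi\big)(0)=\varphi(0)=1$ reads, in polar coordinates,
$$\int_\R g\,d\tau=b:=\frac1{\omega_{n-1}K_{n,s}}.$$
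By scaling,
$$(-\Delta)^{\frac s2}u_L(x)=|x|^{-s}g_L(\tau),\qquad g_L(\tau):=\int_{\tau-L}^\tau g(t)\,dt.$$
The decay of $g$ gives $|g_L-b\chi_{[0,L]}|\le C(e^{-s|\tau|}+e^{-s|\tau-L|})$, which is bounded
in $L^1(\R)\cap L^\infty(\R)$. Since $sp=n$, it follows that
\begin{equation}\label{norm}
\|(-\Delta)^{\frac s2}u_L\|_p^p=\omega_{n-1}\int_\R|g_L|^pd\tau
\le\omega_{n-1}b^p(L+C)=:N_L^p.
\end{equation}
Thus $u_L/N_L$ is admissible. We have $N_L^q=\frac{\alpha_{n,p}}n(L+C)^{q-1}$, so on
$B_{re^{-L}}$
$$\alpha_{n,p}(u_L/N_L)^q=nL\,(1+C/L)^{1-q}\ge nL-C'.$$
The supremum is therefore at least $|B_r|e^{-C'}w(L/N_L)$, which tends to infinity with $L$.
\end{proof}

\section{Some consequences}\label{sec:cons}

Since $|u_L(x)|\le C\log^+(2r/|x|)$, the norms $\|u_L\|_p$ are bounded, and adding
$\|u_L\|_p^p$ to the left-hand side of \eqref{norm} only changes $C$. So Proposition
\ref{sharp} also holds under the constraint $\|u\|_p^p+\|(-\Delta)^{\frac n{2p}}u\|_p^p\le1$.
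This recovers \cite[Theorem 1.1]{hyd} in full.

When $|\Omega|<\infty$, convolution with $F_s$ is bounded on $L^1(\Omega)$. Hence the bound of
Proposition \ref{point} persists in $\Omega$ when $u$ and $(-\Delta)^{\frac s2}u$ pass to a
limit in $L^1(\Omega)$. It can thus also replace the Green function in deducing the
Lorentz-space inequalities of \cite[Theorem 5]{mar} from the potential estimates of Xiao and
Zhai \cite{XZ}, which we do not reprove.

\appendix
\section{Appendix: some standard facts}

None of the facts below involves the geometry of $\Omega$ or the critical relation $sp=n$. We
use the convention $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)dx$.

\medskip\noindent\textbf{(A) Riesz kernels.} For $0<s<n$ one has $\hat F_s=|\xi|^{-s}$, and
$F_s*F_{s'}=F_{s+s'}$ if $s'>0$ and $s+s'<n$; see \cite[Ch.~V, \S1]{ste}. For
$\varphi\in\mathcal S(\R^n)$ one has
$$|(-\Delta)^{\frac s2}\varphi(x)|\le C_\varphi(1+|x|)^{-n-s},$$
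see \cite[Lemma 1]{GO}, and $\varphi=F_s*(-\Delta)^{\frac s2}\varphi$ by Fourier inversion.

\medskip\noindent\textbf{(B) The fractional heat semigroup.} For $0<s\le2$ and $t>0$, the
function $e^{-t|\xi|^s}$ is the Fourier transform of a bounded probability density
$\rho_t=t^{-n/s}\rho_1(t^{-1/s}\,\cdot)$, that of the isotropic stable law; see
\cite[\S14]{sat}. Hence $P_tg:=\rho_t*g$ is a strongly continuous semigroup of positivity
preserving contractions on $L^p(\R^n)$, and $\|P_tg\|_\infty\le\|\rho_t\|_q\|g\|_p\to0$ as
$t\to\infty$.

If also $s<n$, the kernels $\int_0^T\rho_t\,dt$ of $S_T$ increase to $F_s$ as $T\to\infty$,
because their Fourier transforms $(1-e^{-T|\xi|^s})|\xi|^{-s}$ converge to $|\xi|^{-s}$ as
tempered distributions.

Finally, $u-P_hu=S_hf$ for $u\in H^{s,p}(\R^n)$ and $f=(-\Delta)^{\frac s2}u$. To see this, take
any $\varphi\in\mathcal S(\R^n)$ and set $\psi=(-\Delta)^{\frac s2}\varphi\in L^1(\R^n)$. The
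Fourier transform gives $\varphi-P_h\varphi=S_h\psi$, and $u*\psi=f*\varphi$ by the definition
of $f$. Therefore $(u-P_hu)*\varphi=S_h(u*\psi)=(S_hf)*\varphi$.

\medskip\noindent\textbf{(C) Sobolev spaces.} The space $H^{s,p}(\R^n)$ is the Bessel potential
space, and so it is contained in $W^{2,p}(\R^n)$ for $s>2$; see \cite[Ch.~V, \S3]{ste}. For
such $s$ and $u\in H^{s,p}(\R^n)$, integration by parts gives
$(-\Delta)^{\frac{s-2}2}(-\Delta u)=(-\Delta)^{\frac s2}u$, hence
$-\Delta u\in H^{s-2,p}(\R^n)$. The gradient of a Sobolev function vanishes a.e.\ on its zero
set \cite[Lemma 7.7]{GT}. Applying this twice shows that $\Delta u=0$ a.e.\ on $\{u=0\}$.

\end{document}
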